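\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\pG}{p_{\mathrm{Gla}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An elementary proof of blow-up for wave equations with scale-invariant
damping and mass and nonlinearity of derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the blow-up theorems of Palmieri and Tu for the wave
equation with scale-invariant damping and mass and nonlinearity $|u_t|^p$, and
for the corresponding weakly coupled system. All critical cases and all lifespan
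estimates are included. One exponential moment of the solution satisfies a
second order ordinary differential equation, and a single identity, applied with
two explicit rational functions, reduces it to a Bernoulli inequality. For the
system, one estimate of a doubling time gives the three lifespan bounds. No
representation formula, special function or slicing procedure is used. The
proof reaches the shift of the dimension by the damping coefficient and needs no
relation between damping and mass.
\end{abstract}

\begin{flushleft}
\textbf{AMS Classification (2020)} Primary: 35B44, 35L71; Secondary: 35B33, 34A40
\end{flushleft}

\section{Introduction}

The subject of this note is the nonexistence of global solutions to
\begin{align}\label{CP}
\begin{cases}
u_{tt}-\Delta u+\frac{\mu}{1+t}u_t+\frac{\nu^2}{(1+t)^2}u=|u_t|^p,
 & x\in\R^n,\ t>0,\\
(u,u_t)(0,x)=\varepsilon(u_0,u_1)(x), & x\in\R^n,
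\end{cases}
\end{align}
with $\mu,\nu^2\geq0$, $p>1$ and $\varepsilon>0$. When $\mu=\nu^2=0$, small data
may lead to blow-up for all $p$ up to the \emph{Glassey exponent}
$\pG(n)\doteq\frac{n+1}{n-1}$, where $\pG(1)\doteq\infty$; see
\cite{John,Zhou}. For $\nu^2=0$, Lai and Takamura \cite{LT} proved blow-up when
$p\leq\pG(n+2\mu)$. Palmieri and Tu \cite{PT} assumed
$\delta\doteq(\mu-1)^2-4\nu^2\geq0$ and obtained the range
$p\leq\pG(n+\sigma)$, where
\begin{align}\label{sigma}
\sigma\doteq\begin{cases}
\mu+1-\sqrt\delta & \text{if }\delta\in[0,1),\\
\mu & \text{if }\delta\geq1.
\end{cases}
\end{align}
Their proof rests on a representation formula with hypergeometric kernels.

Hamouda and Hamza \cite{HH1,HH2} replaced $\sigma$ by $\mu$. They test the
equation with a solution of the adjoint equation built from a modified Bessel
function. In \cite{HH4} they simplified this method by putting a large parameter
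in the test function. More recently, Hamza \cite{Ham} removed both the Bessel
function and the condition $\delta\geq0$, by using an explicit test function
that satisfies only an adjoint inequality. His argument gives every shift
$d>\mu$, but not $d=\mu$. It therefore leaves out the critical exponent and
loses a power of $\varepsilon$ in the lifespan, so that for $\delta\geq1$ it
does not recover the theorem of \cite{PT}.

The second problem treated in \cite{PT} is the weakly coupled system
\begin{align}\label{WCS}
\begin{cases}
u_{tt}-\Delta u+\frac{\mu_1}{1+t}u_t+\frac{\nu_1^2}{(1+t)^2}u=|v_t|^p,
 & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+\frac{\mu_2}{1+t}v_t+\frac{\nu_2^2}{(1+t)^2}v=|u_t|^q,
 & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{align}
with $\mu_j,\nu_j^2\geq0$ and $p,q>1$. Here the relevant quantities are
\begin{align}\label{Lambda}
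\Lambda_1\doteq\frac{p+1}{pq-1}-\frac{n+\mu_1-1}{2},\qquad
\Lambda_2\doteq\frac{q+1}{pq-1}-\frac{n+\mu_2-1}{2},\qquad
\Omega\doteq\max\{\Lambda_1,\Lambda_2\}.
\end{align}
For the system without lower order terms we refer to \cite{ISW}. Palmieri and Tu
proved blow-up under the condition $\Omega\geq0$, with $\mu_j$ replaced in
\eqref{Lambda} by the shift $\sigma_j$ given by \eqref{sigma}. They run three
separate iterations, one of which uses the slicing method of \cite{AKT}. The
condition $\Omega\geq0$ itself was reached in \cite{HH3} without mass and in
\cite{HH4} for positive discriminants, by a reduction to integral inequalities
of the kind iterated in \cite{PT}.

Our aim is to prove both theorems of \cite{PT}, in the stronger form with the
shifts $\mu$ and $\mu_j$, from H\"older's inequality and first order
differential inequalities alone.

\section{Main results}

Let $B_R$ be the closed ball of radius $R>0$ about the origin. By a
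\emph{solution} of \eqref{CP} on $[0,T)$ we mean a function
$u\in\mathcal C^1([0,T);L^1(\R^n))$ with
$u_t\in L^p_{\mathrm{loc}}([0,T)\times\R^n)$ that takes the initial data,
satisfies the equation in the sense of distributions, and has finite speed of
propagation:
\begin{align}\label{support}
\supp u(t,\cdot)\subset B_{R+t}\qquad\text{for }0\leq t<T.
\end{align}
Property \eqref{support} is used in the same way in \cite{PT,HH2,HH4,Ham}. For
classical solutions with data supported in $B_R$ it follows from the energy
inequality on backward cones. Solutions of \eqref{WCS} are defined likewise,
with $u_t\in L^q_{\mathrm{loc}}$ and $v_t\in L^p_{\mathrm{loc}}$. The
\emph{lifespan} $T(\varepsilon)$ is the supremum of those $T$ for which a
solution on $[0,T)$ exists.

\begin{theorem}\label{Thm1}
Let $n\geq1$, $\mu,\nu^2\geq0$ and $1<p\leq\pG(n+\mu)$. Suppose that
$u_0,u_1\in L^1(\R^n)$ are nonnegative, supported in $B_R$ and not both zero.
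Then the lifespan for \eqref{CP} is finite, and there is a constant $C$ such
that for all $\varepsilon\in(0,1]$
\begin{align}\label{life1}
T(\varepsilon)\leq\begin{cases}
C\varepsilon^{-\left(\frac1{p-1}-\frac{n+\mu-1}{2}\right)^{-1}}
 & \text{if }p<\pG(n+\mu),\\
\exp\big(C\varepsilon^{-(p-1)}\big) & \text{if }p=\pG(n+\mu).
\end{cases}
\end{align}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{PT} is this statement for small $\varepsilon$, with
$\sigma$ in place of $\mu$ in the range of $p$ and in \eqref{life1}. It assumes
in addition that $\delta\geq0$, and that $u_0=0$ if $\delta<1$; nontriviality of
the data is tacit there. It follows from Theorem \ref{Thm1} because
$\sigma\geq\mu$. Indeed, if $\sigma>\mu$, then every $p\leq\pG(n+\sigma)$ falls
under the first line of \eqref{life1}, which is stronger than both bounds
written with $\sigma$.
\end{remark}

\begin{theorem}\label{Thm2}
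Let $n\geq1$, $\mu_1,\mu_2,\nu_1^2,\nu_2^2\geq0$, and let $p,q>1$ satisfy
$\Omega\geq0$. Suppose that $u_0,u_1,v_0,v_1\in L^1(\R^n)$ are nonnegative and
supported in $B_R$, and that neither $u_0+u_1$ nor $v_0+v_1$ is zero. Then there
is a constant $C$ such that for all $\varepsilon\in(0,1]$ the lifespan for
\eqref{WCS} satisfies
\begin{align}\label{life2}
T(\varepsilon)\leq\begin{cases}
C\varepsilon^{-1/\Omega} & \text{if }\Omega>0,\\
\exp\big(C\varepsilon^{-(pq-1)}\big) & \text{if }\Omega=0,\\
\exp\Big(C\varepsilon^{-\min\left\{\frac{pq-1}{p+1},\frac{pq-1}{q+1}\right\}}\Big)
 & \text{if }\Lambda_1=\Lambda_2=0.
\end{cases}
\end{align}
\end{theorem}

\begin{remark}
Theorem 2.2 of \cite{PT} asserts \eqref{life2} with $\Lambda_j$ replaced by
$\widetilde\Lambda_j\doteq\Lambda_j-\frac{\sigma_j-\mu_j}{2}\leq\Lambda_j$,
provided that
$\widetilde\Omega\doteq\max\{\widetilde\Lambda_1,\widetilde\Lambda_2\}\geq0$.
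This follows from Theorem \ref{Thm2}. If $\Omega>0$, the first line of
\eqref{life2} implies the asserted bound in each of the three cases. If
$\Omega=0$, then $\widetilde\Omega=0$, and
$\widetilde\Lambda_1=\widetilde\Lambda_2=0$ forces $\Lambda_1=\Lambda_2=0$.
\end{remark}

The proofs go as follows. We take the moment $F$ of $u$ against
$e^{\lambda x_1}$, with $\lambda$ large, and differentiate $F'+kF$ for two
explicit functions $k(t)$. The first choice shows that $F'$ controls $F$. The
second gives a functional whose derivative dominates the nonlinear term.
H\"older's inequality then closes the estimate. For the system, a logarithmic
change of time makes the resulting inequalities autonomous, and it remains to
bound the time that one component needs to double.

Several ingredients come from earlier work. Our weight is the plane wave version
of the one of Yordanov and Zhang \cite{YZ}. The use of a large $\lambda$ to
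overcome the mass is due to Hamouda and Hamza \cite{HH4}, and the use of an
explicit weight satisfying an inequality appears in Hamza's paper \cite{Ham}.
The reduction to a Bernoulli inequality is found in \cite{Zhou,LT,PT}. The
logarithmic change of time (of Emden--Fowler type) and the summation of doubling
times are classical devices; another direct approach to coupled differential
inequalities is given in \cite{FIW}. Our contribution is the pair of functions
$k$ in Proposition \ref{PropLin} and the derivation of all of \eqref{life2} from
Proposition \ref{PropDouble}.

Throughout, $s\doteq1+t$. We write $f\lesssim g$ if $f\leq Cg$ with $C$
independent of $t$, $T$ and $\varepsilon$, and $f\simeq g$ if
$f\lesssim g\lesssim f$. Relations involving derivatives of absolutely
continuous functions hold almost everywhere.

\section{Proof of Theorem \ref{Thm1}}

We first study the ordinary differential equation satisfied by the moment, and
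then apply the result to \eqref{CP}.

\subsection{A monotone functional for the linear equation}

\begin{proposition}\label{PropLin}
Let $\mu,\nu^2\geq0$, $\lambda\geq2+\mu+\nu^2$ and
$\rho(t)\doteq s^{\mu/2}e^{-\lambda t-1/s}$. Suppose that
$F\in\mathcal C^1([0,T))$ has a locally absolutely continuous derivative, that
$F(0),F'(0)\geq0$, and that
\begin{align}\label{ODE}
F''+\frac\mu sF'+\Big(\frac{\nu^2}{s^2}-\lambda^2\Big)F=N\geq0.
\end{align}
Then there is a locally absolutely continuous function $L$ on $[0,T)$ such that
\begin{align}\label{L}
L(0)\geq\frac{F(0)+F'(0)}{e},\qquad
L'\geq\rho N\ \text{ on }[0,T),\qquad
L\leq(1+4\lambda)\rho F'\ \text{ on }[1,T).
\end{align}
\end{proposition}

\begin{proof}
For any smooth $k=k(t)$, by \eqref{ODE} the function $P\doteq F'+kF$ satisfies
\begin{align}\label{identity}
P'+\Big(\frac\mu s-k\Big)P=DF+N,\qquad
D\doteq\lambda^2-\frac{\nu^2}{s^2}+k'+k\Big(\frac\mu s-k\Big).
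\end{align}

First take $k=-t/s$. Then $D=\lambda^2-(1+t^2+\mu t+\nu^2)/s^2\geq0$, and
\[
F'-\frac tsF=P,\qquad P'+\frac{\mu+t}{s}P=DF+N,\qquad
F(0)\geq0,\quad P(0)=F'(0)\geq0.
\]
After multiplication by the positive integrating factors of the two left-hand
sides, this linear system has nonnegative coefficients, source and data. Its
Picard iterates are therefore nonnegative, and hence $F,P\geq0$ on $[0,T)$. In
particular,
\begin{align}\label{control}
F\leq2F'\qquad\text{on }[1,T).
\end{align}

Next take $k=\lambda+\frac{\mu}{2s}-\frac1{s^2}$. Then $1\leq k\leq2\lambda$
and $\frac\mu s-k=\rho'/\rho$. Since
$k(\frac\mu s-k)=\frac{\mu^2}{4s^2}-(\lambda-\frac1{s^2})^2$, we have
\[
D=\frac1{s^2}\Big(2\lambda-\nu^2-\frac\mu2+\frac{\mu^2}4\Big)
 +\frac{2s-1}{s^4}\geq0.
\]
Put $L\doteq\rho\,(F'+kF)$. By \eqref{identity} and $F\geq0$, we get
$L'=\rho\,(DF+N)\geq\rho N$. The other two inequalities in \eqref{L} follow from
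$1\leq k\leq2\lambda$ and \eqref{control}.
\end{proof}

\subsection{Comparison argument}\label{SubComp}

Let $u$ solve \eqref{CP} on $[0,T)$; we may assume $T>1$. Fix
$\lambda\doteq2+\mu+\nu^2$ and set
\[
F(t)\doteq\int_{\R^n}u(t,x)e^{\lambda x_1}\dd x,\qquad
N(t)\doteq\int_{\R^n}|u_t(t,x)|^pe^{\lambda x_1}\dd x.
\]
By \eqref{support} we may test the equation with $\chi(t)e^{\lambda x_1}$ for
any $\chi\in\mathcal C_0^\infty((0,T))$. This gives \eqref{ODE} in the sense of
distributions. Since $F\in\mathcal C^1([0,T))$ and
$N\in L^1_{\mathrm{loc}}([0,T))$, the derivative $F'$ is locally absolutely
continuous. Thus Proposition \ref{PropLin} applies, and the assumptions on the
data give $L(t)\geq L(0)\gtrsim\varepsilon$.

The section of $B_r$ by the hyperplane $x_1=r-y$ has radius at most
$\sqrt{2ry}$. With $r=R+t$ we obtain
\[
\int_{B_{R+t}}e^{\lambda x_1}\dd x
\lesssim e^{\lambda r}\int_0^\infty e^{-\lambda y}(ry)^{\frac{n-1}2}\dd y
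\lesssim e^{\lambda t}s^{\frac{n-1}2},
\]
which is also valid for $n=1$. We now use H\"older's inequality, the last bound
in \eqref{L} and $\rho\simeq s^{\mu/2}e^{-\lambda t}$. For $1\leq t<T$ they
yield
\begin{align}\label{Holder}
\int_{\R^n}|u_t|^pe^{\lambda x_1}\dd x
\gtrsim\big(e^{\lambda t}s^{\frac{n-1}2}\big)^{1-p}|F'|^p
\gtrsim e^{\lambda t}s^{-\frac{n-1}2(p-1)-\frac\mu2p}L^p.
\end{align}
Hence $L'\geq\rho N\gtrsim s^{\theta-1}L^p$ on $[1,T)$, where
$\theta\doteq1-\frac{n+\mu-1}2(p-1)$. Dividing by $L^p$ and integrating, we find
\[
\int_1^T(1+t)^{\theta-1}\dd t\lesssim L(1)^{1-p}\lesssim\varepsilon^{-(p-1)}.
\]
As $\theta\geq0$, this shows that $T$ is finite. Let $\varepsilon\leq1$. If
$p<\pG(n+\mu)$, then $\theta>0$ and $T\lesssim\varepsilon^{-(p-1)/\theta}$. If
$p=\pG(n+\mu)$, then $\theta=0$ and $\log T\lesssim\varepsilon^{-(p-1)}$. These
are the two bounds in \eqref{life1}. \qed

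\section{Proof of Theorem \ref{Thm2}}

In Subsection \ref{SubFrame} we reduce \eqref{WCS} to two autonomous
inequalities. Subsection \ref{SubDouble} bounds their existence time, and
Subsection \ref{SubCases} reads off \eqref{life2}.

\subsection{Autonomous frame}\label{SubFrame}

Let $(u,v)$ solve \eqref{WCS} on $[0,T)$ with $T>1$, and fix
$\lambda\doteq2+\mu_1+\mu_2+\nu_1^2+\nu_2^2$. As in Subsection \ref{SubComp},
Proposition \ref{PropLin} applies to the moments of $u$ and $v$, with sources
$\int|v_t|^pe^{\lambda x_1}\dd x$ and $\int|u_t|^qe^{\lambda x_1}\dd x$
respectively. It provides two functions $L_1,L_2\gtrsim\varepsilon$. By
\eqref{Holder}, written for $v$, we have on $[1,T)$
\[
L_1'\gtrsim s^{\frac{\mu_1}2-\frac{n-1}2(p-1)-\frac{\mu_2}2p}L_2^p
=s^{p\Lambda_2-\Lambda_1-1}L_2^p,
\]
and in the same way $L_2'\gtrsim s^{q\Lambda_1-\Lambda_2-1}L_1^q$. Define
\[
\tau\doteq\log\frac s2,\qquad \tau^*\doteq\log\frac{1+T}2,\qquad
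X(\tau)\doteq s^{\Lambda_1}L_1(t),\qquad Y(\tau)\doteq s^{\Lambda_2}L_2(t),
\]
and let a dot denote $\frac{\mathrm d}{\mathrm d\tau}=s\frac{\mathrm d}{\mathrm dt}$.
Then $X,Y\geq0$, and for some $c>0$ independent of $\varepsilon$ and $T$
\begin{align}\label{frame}
\dot X\geq\Lambda_1X+cY^p,\qquad
\dot Y\geq\Lambda_2Y+cX^q,\qquad
X\geq c\,\varepsilon e^{\Lambda_1\tau}\qquad\text{on }[0,\tau^*).
\end{align}

\subsection{Doubling argument}\label{SubDouble}

\begin{proposition}\label{PropDouble}
Let $p,q>1$, $c>0$, $\beta\geq0$, and let $X,Y\geq0$ be locally absolutely
continuous functions on $[0,\tau^*)$ with
\[
\dot X\geq cY^p,\qquad \dot Y+\beta Y\geq cX^q.
\]
If $X(\tau_0)\geq A>0$ for some $\tau_0\in[0,\tau^*)$, then, with $C=C(c,p,q)$,
\begin{align}\label{time}
\tau^*\leq\tau_0+C\Big(A^{-\frac{pq-1}{p+1}}+\beta^pA^{-(pq-1)}\Big).
\end{align}
\end{proposition}

\begin{proof}
Let $K\doteq\max\{1,e^pc^{-p-1}\}$ and
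$h=h(A)\doteq K\big(A^{-\frac{pq-1}{p+1}}+\beta^pA^{-(pq-1)}\big)$. Suppose that
$\tau_0+2h<\tau^*$. Since $X$ is nondecreasing, the second inequality gives, for
$\tau_0+h\leq\tau<\tau^*$,
\[
Y(\tau)\geq cA^q\int_0^he^{-\beta y}\dd y\geq\frac ce\,A^q\min\{h,\beta^{-1}\},
\]
where $0^{-1}\doteq\infty$. Integrating the first inequality over
$[\tau_0+h,\tau_0+2h]$, we get
\[
X(\tau_0+2h)\geq A+c^{p+1}e^{-p}A^{pq}\min\{h^{p+1},h\beta^{-p}\}\geq2A,
\]
because the last minimum is at least $KA^{-(pq-1)}$.

Let $\bar\tau\doteq\tau_0+2\sum_{j\geq0}h(2^jA)$. If $\bar\tau<\tau^*$, then
repeating this step gives $X(\bar\tau)\geq2^jA$ for every $j$, which is
impossible. Hence $\tau^*\leq\bar\tau$, and \eqref{time} follows from
$h(2^jA)\leq2^{-j\frac{pq-1}{p+1}}h(A)$.
\end{proof}

\subsection{Subcritical and critical cases}\label{SubCases}

By symmetry we may assume $\Omega=\Lambda_1\geq0$. In view of \eqref{frame},
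Proposition \ref{PropDouble} applies with $\beta=|\Lambda_2|$. Recall that
$T\leq2e^{\tau^*}$ and $\varepsilon\leq1$.

\emph{Case $\Omega>0$.} Let $\tau_0\doteq\Omega^{-1}\log(1/\varepsilon)$. Either
$\tau^*\leq\tau_0$, or $X(\tau_0)\geq c$ and \eqref{time} holds with $A=c$. In
both cases $\tau^*\leq\tau_0+C$ with $C$ independent of $\varepsilon$, so that
$T\lesssim\varepsilon^{-1/\Omega}$.

\emph{Case $\Omega=0$.} With $\tau_0=0$ and $A=c\,\varepsilon$, estimate
\eqref{time} gives $\tau^*\lesssim\varepsilon^{-(pq-1)}$.

\emph{Case $\Lambda_1=\Lambda_2=0$.} Now $\beta=0$, so the same choice gives
$\tau^*\lesssim\varepsilon^{-\frac{pq-1}{p+1}}$. Exchanging the two components,
we also get $\tau^*\lesssim\varepsilon^{-\frac{pq-1}{q+1}}$. This proves
\eqref{life2}. \qed

\section{Final remarks and open problems}

The closest earlier proofs are those of \cite{HH4} and \cite{Ham}. Both
establish, one after the other, the positivity and a lower bound of order
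$\varepsilon$ for weighted averages of $u$ and of $u_t$. Both then introduce a
further functional, the time integral of the nonlinear term, and compare it with
the average of $u_t$ through another differential inequality. In \cite{HH4}
these steps also need the recurrence relations and asymptotics of Bessel
functions. Proposition \ref{PropLin} replaces the whole chain. By
\eqref{control}, the functional $L$ is already bounded by a multiple of
$\rho F'$, and its lower bound is simply its initial value. For the system,
Proposition \ref{PropDouble} replaces the three iterations of
\cite[Sections 4.2 and 4.3]{PT}, with their recursively defined exponents and
constants.

The factor $e^{-1/s}$ in $\rho$ is what allows an explicit weight to reach the
critical exponent. The sign condition that corresponds to $D\geq0$ is obtained
in \cite{Ham} by multiplying $s^{\mu/2}e^{-\lambda t}$ by the unbounded factor
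$s^{(d-\mu)/2}$, and this changes the shift from $\mu$ to $d$. The terms to be
absorbed are only of order $s^{-2}$, however. The bounded factor $e^{-1/s}$
contributes $2\lambda s^{-2}$ to $D$, which is enough.

Theorems \ref{Thm1} and \ref{Thm2} also cover negative discriminants, critical
cases included. We claim no priority for this extension. A recent preprint of
Chen and Hamza \cite{CH} concerns time-dependent damping and mass; we know it
only by its title, and the comparison above does not extend to it.

The signs of the data were used only through their moments against
$e^{\lambda x_1}$. Moreover, as in \cite{PT}, the bounds derived from
\eqref{frame} when $\Lambda_1\geq0$ remain valid if $v_0=v_1=0$, since only
$L_2\geq0$ is needed; the same holds with the components exchanged.

Our argument gives only upper bounds for the lifespan. It leaves open whether
small data yield global solutions for $p>\pG(n+\mu)$, or for $\Omega<0$, for all
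values of the parameters, and whether \eqref{life1} and \eqref{life2} always
have matching lower bounds.

\begin{thebibliography}{99}

\bibitem{AKT} R. Agemi, Y. Kurokawa, H. Takamura, Critical curve for $p$-$q$
systems of nonlinear wave equations in three space dimensions,
\emph{J. Differential Equations} 167 (2000), 87--133.

\bibitem{CH} W. Chen, M.\,A. Hamza, Blow-up criteria and lifespan estimates for
semilinear wave equations with time-dependent damping and mass, preprint (2026),
as cited in arXiv:2609.28389.

\bibitem{FIW} K. Fujiwara, M. Ikeda, Y. Wakasugi, Lifespan of solutions for a
weakly coupled system of semilinear heat equations, arXiv:1712.06853.

\bibitem{HH1} M. Hamouda, M.\,A. Hamza, Improvement on the blow-up of the wave
equation with the scale-invariant damping and combined nonlinearities,
arXiv:2008.02109.

\bibitem{HH3} M. Hamouda, M.\,A. Hamza, New blow-up result for the weakly
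coupled wave equations with a scale-invariant damping and time derivative
nonlinearity, arXiv:2008.06569.

\bibitem{HH2} M. Hamouda, M.\,A. Hamza, A blow-up result for the wave equation
with localized initial data: the scale-invariant damping and mass term with
combined nonlinearities, arXiv:2010.05455.

\bibitem{HH4} M. Hamouda, M.\,A. Hamza, Improvement on the blow-up for a weakly
coupled wave equations with scale-invariant damping and mass and time derivative
nonlinearity, arXiv:2203.14403.

\bibitem{Ham} M.\,A. Hamza, On the blow-up of solutions to scale-invariant wave
equations with damping and mass: beyond the positive discriminant restriction,
arXiv:2604.06478.

\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear
wave equations and their weakly coupled systems,
\emph{J. Differential Equations} 267 (2019), 5165--5201.

\bibitem{John} F. John, Blow-up for quasilinear wave equations in three space
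dimensions, \emph{Comm. Pure Appl. Math.} 34 (1981), 29--51.

\bibitem{LT} N.-A. Lai, H. Takamura, Nonexistence of global solutions of
nonlinear wave equations with weak time-dependent damping related to Glassey's
conjecture, \emph{Differential Integral Equations} 32 (2019), 37--48.

\bibitem{PT} A. Palmieri, Z. Tu, A blow-up result for a semilinear wave equation
with scale-invariant damping and mass and nonlinearity of derivative type,
\emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No.~72;
arXiv:1905.11025 (whose numbering we use).

\bibitem{YZ} B.\,T. Yordanov, Q.\,S. Zhang, Finite time blow up for critical
wave equations in high dimensions, \emph{J. Funct. Anal.} 231 (2006), 361--374.

\bibitem{Zhou} Y. Zhou, Blow up of solutions to the Cauchy problem for nonlinear
wave equations, \emph{Chinese Ann. Math. Ser. B} 22 (2001), 275--280.

\end{thebibliography}

\end{document}
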